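\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\e}{\mathbf{e}}

\begin{document}
\title[All level $2$ principal characters of $A_{2\ell-1}^{(2)}$]
{Andrews--Gordon type series for all level $2$ principal characters of $A_{2\ell-1}^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\ell\geq 3$ we construct one Andrews--Gordon type series which, as its linear term varies, produces the principal characters of all level $2$ standard modules of $A_{2\ell-1}^{(2)}$. We also write each of these characters as a single manifestly positive multisum and as a generating function of jagged partitions. The positive multisums contain the families of Takigiku--Tsuchioka and of Wang, which cover about two thirds of the highest weights. The main tool is a variant of the Bailey lemma that mixes even and odd indices.
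\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-intro}

The model for the identities in this paper is the pair of Rogers--Ramanujan identities
\begin{equation}\label{RR}
\sum_{n\geq 0}\frac{q^{n^2+\delta n}}{(q;q)_n}=\frac{1}{(q^{1+\delta},q^{4-\delta};q^5)_\infty},\qquad \delta=0,1.
\end{equation}
We take $|q|<1$, write $(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$, and abbreviate $(a_1;q)_n\cdots(a_r;q)_n$ to $(a_1,\dots,a_r;q)_n$. Gordon \cite{Gordon} and Andrews \cite{Andrews74} extended \eqref{RR} to odd moduli: for $k\geq2$ and $1\leq i\leq k$,
\begin{equation}\label{AG}
\sum_{N_1\geq\cdots\geq N_{k-1}\geq0}
\frac{q^{N_1^2+\cdots+N_{k-1}^2+N_i+\cdots+N_{k-1}}}{(q;q)_{N_1-N_2}\cdots(q;q)_{N_{k-2}-N_{k-1}}(q;q)_{N_{k-1}}}
=\frac{(q^i,q^{2k+1-i},q^{2k+1};q^{2k+1})_\infty}{(q;q)_\infty}.
\end{equation}
Here each product is a single series, and only the linear term depends on $i$. As in \cite{TT21}, an \emph{Andrews--Gordon type series} is a sum
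\[
\sum_{n_1,\dots,n_d\geq0}\frac{(-1)^{L(\mathbf n)}q^{Q(\mathbf n)+R(\mathbf n)}}{(q^{c_1};q^{c_1})_{n_1}\cdots(q^{c_d};q^{c_d})_{n_d}},
\]
where $Q$ is a quadratic form and $L,R$ are linear forms. We call it \emph{sign-free} if $L=0$.

Such identities are often proved with Bailey pairs \cite{Bailey}, that is, sequences related by
\begin{equation}\label{BP}
\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q;q)_{n-r}(aq;q)_{n+r}}.
\end{equation}
The Bailey chain \cite{Andrews84} increases the modulus of an identity, and the Bailey lattice \cite{AAB} moves its linear term.

Lepowsky and Wilson \cite{LW} explained \eqref{RR} through standard modules of $A_1^{(1)}$. Since then, sum representations have been sought for the principal characters $\chi_{X_N^{(r)}}(\lambda)$ of other affine Lie algebras. For $A_2^{(2)}$, all levels were treated by Kanade and Russell \cite{KR22}. We consider level $2$ of $A_{2\ell-1}^{(2)}$, $\ell\geq3$. Up to a diagram automorphism, the highest weights are $\Lambda_m'=(\delta_{m,0}+\delta_{m,1})\Lambda_0+\Lambda_m$ with $0\leq m\leq\ell$. Put
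\[
\QQ(x;q)=(-x,-q/x,q;q)_\infty(qx^2,q/x^2;q^2)_\infty .
\]
Then
\begin{equation}\label{char}
\chi_{A_{2\ell-1}^{(2)}}(\Lambda_m')=\frac{\QQ(q^m;q^{2\ell+2})}{(1+\delta_{m,0})(q^2;q^2)_\infty};
\end{equation}
see \cite{TT26} for $m\geq1$ and Section \ref{sec-aux} for $m=0$. For $\ell=3,4,5,6$ these products include those of G\"ollnitz--Gordon, Rogers--Ramanujan, Kanade--Russell \cite{KR19} and Nandi \cite{TT24}.

Throughout the paper we write
\[
\ell=3n+\varepsilon,\qquad n\geq1,\quad \varepsilon\in\{0,1,2\}.
\]
For $\varepsilon=0,1$, Takigiku and Tsuchioka \cite[Theorem 1.2]{TT26} gave sign-free series for $n\leq m\leq\ell$. The same sums occur for the Virasoro minimal models $M(3,2\ell+2)$, where they were conjectured by Bytsko \cite{Bytsko} and proved by Feigin, Foda and Welsh \cite{FFW}. The latter paper also contains the product with $m=0$. For $\varepsilon=2$, Wang \cite[Theorem 1.4]{Wang} proved the conjecture of \cite{TT26}, which gives sign-free series for $n+2\leq m\leq\ell$. In this case $m=0$ and $m=2n+2$ have the same character. Wang also proved the conjectures of \cite{TT21} for $\ell=7$.

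This leaves about a third of the weights: $1\leq m\leq n-1$ for $\varepsilon=0,1$, and $1\leq m\leq n+1$ for $\varepsilon=2$. Most of them can be reached by adding several series. For $\varepsilon=0,1$ one can use Welsh's fermionic formulas \cite{Welsh}. For $\varepsilon=2$ and $m\leq n$, the relation \eqref{two-term} below gives a sum of two of Wang's series. We know of no earlier family that gives a single series for each of these weights. Our goal is to provide one, valid for all $\ell$ and $m$.

For $M\geq0$ and $0\leq t\leq\varepsilon$, define
\begin{align*}
S_M^{(0,0)}&=\frac1{(q^2;q^2)_M},\qquad
S_M^{(1,t)}=\sum_{i+2h=M}\frac{q^{i^2+(t-1)i}}{(q^2;q^2)_i(q^2;q^2)_h},\\
S_M^{(2,t)}&=\sum_{i+2h+3j+3k=M}\frac{q^{2ih+\lambda_t}}{(q^2;q^2)_i(q^2;q^2)_h(q^6;q^6)_j(q^6;q^6)_k},
\end{align*}
where all indices are nonnegative and
\[
\lambda_0=2h+2j+4k,\qquad \lambda_1=i+j+5k,\qquad \lambda_2=2i+2j+4k .
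\]
To the weight $\Lambda'_m$ we attach an integer $t$ and two sets $I,J$:
\begin{equation}\label{data}
\begin{array}{c|c|c|c}
 & t & I & J\\ \hline
0\leq m<n & 0 & \{2m+1,2m+3,\dots,2n-1\} & \{r-1: r\in I\}\\
n\leq m\leq n+\varepsilon & m-n & \emptyset & \emptyset\\
n+\varepsilon<m\leq\ell & \varepsilon & \{\ell-m+1,\ell-m+2,\dots,2n\} & \emptyset
\end{array}
\end{equation}

\begin{theorem}\label{thm-AG}
Let $\ell\geq3$ and $0\leq m\leq\ell$. For $1\leq r\leq 2n-1$ put $M_r=M_{r+1}+2a_r$ if $r$ is odd, and $M_r=M_{r+1}+u_r+v_r$ if $r$ is even. Then
\begin{equation}\label{eq-AG}
\chi_{A_{2\ell-1}^{(2)}}(\Lambda_m')=\sum
\frac{(-1)^{v_2+v_4+\cdots+v_{2n-2}}\,q^{\frac12\sum_{r=1}^{2n}M_r^2+\sum_{r\in I}M_r+\sum_{r\in J\setminus\{0\}}v_r}}
{\prod_{r\ \mathrm{odd}}(q^2;q^2)_{a_r}\prod_{r\ \mathrm{even}}(q;q)_{u_r}(q;q)_{v_r}}\,S_{M_{2n}}^{(\varepsilon,t)},
\end{equation}
where $M_{2n}$ and all $a_r,u_r,v_r$ run over the nonnegative integers.
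\end{theorem}

Once $S^{(\varepsilon,t)}$ is expanded, \eqref{eq-AG} is an Andrews--Gordon type series in at most $\ell$ variables. Its quadratic form, sign and denominators do not depend on $m$, exactly as in \eqref{AG}. The signs can be summed out, with the following result.

\begin{theorem}\label{thm-pos}
Let $\ell\geq3$ and $0\leq m\leq\ell$. Then
\begin{equation}\label{eq-pos}
\chi_{A_{2\ell-1}^{(2)}}(\Lambda_m')=
\sum_{\substack{M_1\geq\cdots\geq M_{2n}\geq0\\ M_r\equiv M_{r+1}\ (\mathrm{mod}\ 2)\ \text{for}\ r\notin J}}
\frac{q^{\frac12\sum_{r=1}^{2n}M_r^2+\sum_{r\in I}M_r}}{\prod_{r=1}^{2n-1}(q^2;q^2)_{\lfloor (M_r-M_{r+1})/2\rfloor}}\,S_{M_{2n}}^{(\varepsilon,t)} .
\end{equation}
\end{theorem}

Every summand in \eqref{eq-pos} has nonnegative coefficients. If $m\geq n$ or $n=1$, all differences $M_r-M_{r+1}$ are even and \eqref{eq-pos} is a sign-free Andrews--Gordon type series. In this way we recover \cite[Theorem 1.2]{TT26} and \cite[Theorem 1.4]{Wang}. The smaller weights use the same quadratic form, with some of the parity conditions dropped. For $\varepsilon=2$, two further weights are obtained from Wang's series by changing only its linear term.

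\begin{corollary}\label{cor-Wang}
Let $n\geq1$, $d=i+3j+3k$, $L_r=a_r+\cdots+a_{2n}$ and
\[
Q_n=nd^2+2\sum_{r=1}^{2n}L_r^2+2d\sum_{r=1}^{2n}L_r+2iL_{2n}.
\]
Then
\[
\sum_{i,j,k,a_1,\dots,a_{2n}\geq0}\frac{q^{Q_n+R}}{(q^2;q^2)_i(q^6;q^6)_j(q^6;q^6)_k\prod_{r=1}^{2n}(q^2;q^2)_{a_r}}
\]
equals $\chi_{A_{6n+3}^{(2)}}(\Lambda'_{n+1})$ if $R=i+j+5k$, and equals $\chi_{A_{6n+3}^{(2)}}(\Lambda'_{n})$ if $R=2j+4k+2a_{2n}$.
\end{corollary}

For $n=1$ the second product is $1/(q,q^4,q^6,q^8,q^{11};q^{12})_\infty$. It is the one level $2$ Kanade--Russell product that is not covered by \cite[Theorem 1.4]{Wang}.

The characters also have a combinatorial description, in which $\ell$ modulo $3$ plays no role.

\begin{theorem}\label{thm-part}
Let $\ell\geq3$ and $1\leq m\leq\ell$. Then $\chi_{A_{2\ell-1}^{(2)}}(\Lambda_m')=\sum_\mu q^{\mu_1+\cdots+\mu_N}$. The sum is over all finite sequences $\mu=(\mu_1,\dots,\mu_N)$, $N\geq0$, of integers congruent to $m$ modulo $2$ such that
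\begin{equation}\label{jagged}
\mu_1\geq m,\qquad \mu_2\geq2-m,\qquad \mu_{i+1}\geq\mu_i-2\ell+4,\qquad \mu_{i+2}\geq\mu_i+2,
\end{equation}
whenever these entries exist.
\end{theorem}

The conditions \eqref{jagged} are those of Jacob and Mathieu \cite{JM1,JM2} for $M(3,2\ell+2)$, with indices doubled; the vacuum case goes back to Feigin, Jimbo and Miwa \cite{FJM}. Jacob and Mathieu found the generating function when $\varepsilon\neq2$ and $m\geq n$, and note in \cite{JM2} that no closed form had been obtained for the other modules. Sequences of even length are essentially Frobenius symbols with restricted hook differences, so Theorem \ref{thm-part} is also closely related to \cite{ABBBFV}.

One would like to avoid both the signs in \eqref{eq-AG} and the floors in \eqref{eq-pos}. The first case in which we use them is $(\ell,m)=(6,1)$, Nandi's second product. There, no change of the linear term in the series of \cite{TT26} will do, but one additional variable suffices.

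\begin{theorem}\label{thm-limit}
{\rm (1)} Let $Q=2j_0^2+2j_1^2+4j_2^2+6j_3^2+2j_0j_1+4j_0j_2+6j_0j_3+4j_1j_2+4j_1j_3+8j_2j_3$ be the quadratic form of \cite{TT26} for $A_{11}^{(2)}$. There is no real linear form $R$ such that
\begin{equation}\label{eq-nogo}
\sum_{j_0,j_1,j_2,j_3\geq0}\frac{q^{Q+R}}{\prod_{a=0}^3(q^2;q^2)_{j_a}}
=\frac1{(q,q^4,q^6,q^8,q^{10},q^{13};q^{14})_\infty}=\chi_{A_{11}^{(2)}}(\Lambda_1').
\end{equation}

{\rm (2)} For $n\geq2$, with $M_r=i+2j+2(a_r+\cdots+a_{2n-1})$ for $1\leq r\leq 2n$,
\begin{equation}\label{eq-extra}
\chi_{A_{6n-1}^{(2)}}(\Lambda'_{n-1})=\sum_{i,j,a_1,\dots,a_{2n-1}\geq0}
\frac{q^{\frac12\sum_{r=1}^{2n}M_r^2+i^2-2i+2j}}{(q^2;q^2)_i(q^4;q^4)_j\prod_{r=1}^{2n-1}(q^2;q^2)_{a_r}}.
\end{equation}
\end{theorem}

Sign-free series for Nandi's other two products are in \cite{TT26}; see also \cite{BKRS} for the first one. We do not know whether every character \eqref{char} is a sign-free Andrews--Gordon type series with bases $q^{c_i}$ bounded independently of $\ell$. (If the base $q^{2\ell+2}$ is allowed, this is trivial, since one can expand the product itself.)

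The proofs rest on a two-parameter family of finite sums $\beta_M(p,m)$ which tend to the quintuple product. Every step of the Bailey lattice raises $p$ by $3/2$ and raises $m$ by at least $1/2$. This is why the lattice misses the weights below $\ell/3$. The new ingredient is the step \eqref{step2}, which uses the symmetry of the quintuple product at $m=0$ and \emph{lowers} $m$ from $1/2$ to $0$. Unlike the backward moves of \cite{KR22}, it has a positive kernel. The case $\varepsilon=2$ starts from Wang's evaluation at cube roots of unity \cite[Section 4]{Wang}.

Section \ref{sec-pre} collects standard identities and develops the finite sums. Theorems \ref{thm-AG} and \ref{thm-pos} and Corollary \ref{cor-Wang} are proved in Section \ref{sec-multi}, Theorem \ref{thm-part} in Section \ref{sec-part}, and Theorem \ref{thm-limit} in Section \ref{sec-limit}.

\section{Preliminaries}\label{sec-pre}

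All our identities are between power series convergent for $|q|<1$. We may therefore assume $0<q<1$, so that real powers of $q$ are defined. Series in $x$ are formal.

\subsection{Auxiliary $q$-series identities}\label{sec-aux}
We use Euler's identities and the $q$-binomial theorem \cite[(II.1)--(II.3)]{GR}:
\begin{equation}\label{Euler}
\sum_{k\geq0}\frac{x^k}{(q;q)_k}=\frac1{(x;q)_\infty},\quad
\sum_{k\geq0}\frac{q^{\binom k2}x^k}{(q;q)_k}=(-x;q)_\infty,\quad
\sum_{k\geq0}\frac{(a;q)_k}{(q;q)_k}x^k=\frac{(ax;q)_\infty}{(x;q)_\infty}.
\end{equation}
Since $(x;q)_\infty(-x;q)_\infty=(x^2;q^2)_\infty$, for $\delta=0,1$ we have
\[
\frac{1}{(x;q)_\infty(-xq^\delta;q)_\infty}=\frac{(1+x)^\delta}{(x^2;q^2)_\infty}.
\]
Comparing coefficients gives two classical evaluations of Rogers--Szeg\H{o} polynomials:
\begin{equation}\label{Gauss}
\sum_{u+v=D}\frac{(-1)^vq^{\delta v}}{(q;q)_u(q;q)_v}=
\begin{cases}0,&\delta=0\text{ and $D$ is odd},\\ 1/(q^2;q^2)_{\lfloor D/2\rfloor},&\text{otherwise}.\end{cases}
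\end{equation}
We also need a limiting case of the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR},
\begin{equation}\label{Vander}
\sum_{h=0}^{\min(u,v)}\frac{q^{2(u-h)(v-h)}}{(q^2;q^2)_h(q^2;q^2)_{u-h}(q^2;q^2)_{v-h}}=\frac1{(q^2;q^2)_u(q^2;q^2)_v},
\end{equation}
and the identity of Cao and Wang \cite[Theorem 3.1]{CW} (see also \cite[Section 4]{Wang}): for $a\neq0$,
\begin{equation}\label{CW}
G(a):=\sum_{u,v\geq0}\frac{(-a)^{u-v}q^{(u-v)(u-v-1)}x^{u+v}}{(q^2;q^2)_u(q^2;q^2)_v}=\frac{(ax,q^2x/a;q^2)_\infty}{(x^2;q^2)_\infty}.
\end{equation}

For $T\in\Z$ let $\eta_T=\sin((T+1)\pi/3)/\sin(\pi/3)$. Thus $\eta_{3k}=\eta_{1-3k}=(-1)^k$ and $\eta_{3k+2}=0$. Moreover $\eta_{1-T}=\eta_T$, and $\eta_{T-1}$ is an odd function of $T$. For real $p,m$ put
\[
A_T(p,m)=\eta_T\,q^{pT(T-1)/3+mT}.
\]
The quintuple product identity \cite[Exercise 5.6]{GR} states that, for $p>0$,
\begin{equation}\label{quintuple}
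\sum_{T\in\Z}A_T(p,m)=\QQ(q^m;q^{2p}).
\end{equation}
Inserting $\eta_T=\eta_{-T}+\eta_{T-1}$ gives the relation mentioned in the introduction, which we shall not need:
\begin{equation}\label{two-term}
\QQ(q^m;q^{2p})=\QQ(q^{2p/3-m};q^{2p})+q^m\QQ(q^{2p/3+m};q^{2p}).
\end{equation}

We now check \eqref{char} for $m=0$. Let $p=\ell+1$ and $\theta(a)=(q^a,q^{2p-a};q^{2p})_\infty$. By Lepowsky's numerator formula \cite[Proposition 10.10]{Kac}, the character of $\Lambda'_m$ is, up to a factor independent of $m$, the specialized $B_\ell^{(1)}$ denominator
\[
\prod_a\theta(a)\prod_{a>b}\theta(a-b)\theta(a+b),\qquad a,b\in\{1,\dots,p\}\setminus\{p-m\}.
\]
Put $Z=\theta(1)\cdots\theta(2p-1)$. The factors lost by deleting $p-m$ have product $Z\theta(m)/\theta(2m)$ if $m\geq1$, and $Z$ if $m=0$. Hence the character of $\Lambda_0'$ is $\theta(1)/\theta(2)$ times that of $\Lambda'_1$, namely $(q^{2p};q^{2p})_\infty/(q^2;q^2)_\infty$. This agrees with \eqref{char}, because $\QQ(1;q)=2(q;q)_\infty$.

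\subsection{Finite sum identities}
For $M\geq0$ define
\begin{equation}\label{beta}
\beta_M(p,m)=\sum_{\substack{u,v\geq0\\u+v=M}}\frac{A_{u-v}(p,m)}{(q^2;q^2)_u(q^2;q^2)_v},\qquad
B(x;p,m)=\sum_{M\geq0}\beta_M(p,m)x^M,
\end{equation}
and set $\beta_{-1}(p,m)=0$. Note that $\beta_0(p,m)=1$. For $\sigma=0,1$, the sequence $(\beta_{2N+\sigma}(p,m))_{N\geq0}$ has the form \eqref{BP} with base $q^2$ and $a=q^{2\sigma}$. If $p>0$, then \eqref{quintuple} and dominated convergence give
\begin{equation}\label{limit}
\lim_{M\to\infty}\bigl(\beta_M(p,m)+\beta_{M+1}(p,m)\bigr)=\frac{\QQ(q^m;q^{2p})}{(q^2;q^2)_\infty^2}.
\end{equation}

\begin{lemma}\label{lem-rec}
For all $p,m$ and $M\geq0$,
\begin{align}
\beta_M(p,p)&=q^M\beta_M(p,p-1),\label{rec1}\\
\beta_M(p,m)&=q^M\beta_M(p,m+1)+q^m\beta_{M-1}(p,-m).\label{rec2}
\end{align}
\end{lemma}

\begin{proof}
If $u+v=M$, then $q^MA_{u-v}(p,p-1)=q^{2v}A_{u-v}(p,p)$. Cancelling the factor $1-q^{2v}$ and shifting $v$, we get
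\[
\beta_M(p,p)-q^M\beta_M(p,p-1)=\sum_{u+v=M-1}\frac{A_{u-v-1}(p,p)}{(q^2;q^2)_u(q^2;q^2)_v}.
\]
This vanishes, since $A_{T-1}(p,p)=\eta_{T-1}q^{p(T^2-1)/3}$ is odd in $T$.

Likewise $q^MA_{u-v}(p,m+1)=q^{2u}A_{u-v}(p,m)$ for $u+v=M$, so
\[
\beta_M(p,m)-q^M\beta_M(p,m+1)=\sum_{u+v=M-1}\frac{A_{u-v+1}(p,m)}{(q^2;q^2)_u(q^2;q^2)_v}.
\]
Interchange $u$ and $v$, and use $A_{1-T}(p,m)=q^mA_T(p,-m)$.
\end{proof}

In the next lemma, \eqref{step0} is Bailey's lemma, and \eqref{step1} is the usual device for changing the linear term (compare \cite{AAB,ASW}). The new step is \eqref{step2}, which has no parity condition.

\begin{lemma}\label{lem-steps}
For all $p,m$ and $M\geq0$,
\begin{align}
\beta_M(p+\tfrac32,m+\tfrac12)&=\sum_{\substack{0\leq N\leq M\\N\equiv M\ (\mathrm{mod}\ 2)}}\frac{q^{N^2/2}}{(q^2;q^2)_{(M-N)/2}}\,\beta_N(p,m),\label{step0}\\
\beta_M(p+\tfrac32,p+\tfrac12)&=\sum_{\substack{0\leq N\leq M\\N\equiv M\ (\mathrm{mod}\ 2)}}\frac{q^{N^2/2+N}}{(q^2;q^2)_{(M-N)/2}}\,\beta_N(p,p-1),\label{step1}\\
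\beta_M(p+\tfrac32,0)&=\sum_{0\leq N\leq M}\frac{q^{N^2/2+N}}{(q^2;q^2)_{\lfloor(M-N)/2\rfloor}}\,\beta_N(p,\tfrac12).\label{step2}
\end{align}
\end{lemma}

\begin{proof}
We have $A_T(p+\frac32,m+\frac12)=q^{T^2/2}A_T(p,m)$. Substitute \eqref{Vander} into the definition of the left side of \eqref{step0}, and put $T=u-v$ and $N=M-2h$. Since $T^2/2+2(u-h)(v-h)=N^2/2$, we obtain \eqref{step0}. Its case $m=p$, combined with \eqref{rec1}, is \eqref{step1}.

For \eqref{step2}, let $C(x)=\sum_{N\geq0} q^{N^2/2}\beta_N(p,\frac12)x^N$. By \eqref{step0} and \eqref{Euler},
\[
B(x;p+\tfrac32,1)=\frac{C(x)}{(x^2;q^2)_\infty}.
\]
The case $m=0$ of \eqref{rec2} says that $(1-x)B(x;p+\frac32,0)=B(xq;p+\frac32,1)$. Therefore
\[
B(x;p+\tfrac32,0)=\frac{C(xq)}{(1-x)(x^2q^2;q^2)_\infty}=\frac{1+x}{(x^2;q^2)_\infty}\,C(xq)
=C(xq)\sum_{D\geq0}\frac{x^D}{(q^2;q^2)_{\lfloor D/2\rfloor}}.
\]
Now compare the coefficients of $x^M$.
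\end{proof}

It remains to find the starting values. For $\varepsilon=0,1$ they come from Bailey pairs in Slater's group A \cite{Slater}, and the case $(\varepsilon,t)=(2,2)$ is due to Wang \cite[Lemmas 4.1 and 4.2]{Wang}. We prove all cases for completeness.

\begin{lemma}\label{lem-seed}
For $0\leq t\leq\varepsilon\leq2$ and $M\geq0$, we have $\beta_M(\varepsilon+1,t)=S_M^{(\varepsilon,t)}$.
\end{lemma}

\begin{proof}
(1) Take $(p,m)=(1,0)$ in Lemma \ref{lem-rec}. This gives $(1-q^{2M})\beta_M(1,0)=\beta_{M-1}(1,0)$, and hence $\beta_M(1,0)=1/(q^2;q^2)_M$.

(2) Taking $(p,m)=(\frac12,-\frac12)$ gives
\[
(1-q^{2M})\beta_M(\tfrac12,-\tfrac12)=q^{M-3/2}\beta_{M-1}(\tfrac12,-\tfrac12).
\]
Together with \eqref{rec1}, this shows that $\beta_i(\frac12,t-\frac12)=q^{i^2/2+(t-1)i}/(q^2;q^2)_i$ for $t=0,1$. One application of \eqref{step0} gives $\beta_M(2,t)=S_M^{(1,t)}$.

(3) Let $\omega=e^{2\pi \sqrt{-1}/3}$. Then $\eta_T=\bigl(\omega(-\omega)^T-\omega^2(-\omega^2)^T\bigr)/(\omega-\omega^2)$, so
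\[
B(x;3,t)=\frac{\omega G(\omega q^t)-\omega^2G(\omega^2q^t)}{\omega-\omega^2}.
\]
Put $\Pi(z)=(\omega z,\omega^2z;q^2)_\infty=(z^3;q^6)_\infty/(z;q^2)_\infty$. By \eqref{CW}, for $t=0,1,2$ the product $(x^2;q^2)_\infty G(\omega q^t)$ equals
\[
(1-\omega x)\Pi(xq^2),\qquad \Pi(xq),\qquad (1-\omega^2x)\Pi(xq^2),
\]
respectively. The same holds with $\omega$ and $\omega^2$ interchanged. Hence
\begin{equation}\label{B3}
\begin{gathered}
B(x;3,0)=\frac{(1+x)\Pi(xq^2)}{(x^2;q^2)_\infty}=\frac{(x^3q^6;q^6)_\infty}{(x,x^2q^2;q^2)_\infty},\\
B(x;3,1)=\frac{(x^3q^3;q^6)_\infty}{(xq,x^2;q^2)_\infty},\qquad
B(x;3,2)=\frac{(x^3q^6;q^6)_\infty}{(xq^2,x^2;q^2)_\infty}.
\end{gathered}
\end{equation}
On the other hand, summing over $j,k,i$ and then over $h$ by \eqref{Euler} gives
\[
\sum_{i,h,j,k\geq0}\frac{q^{2ih+ai+bh+cj+dk}x^{i+2h+3j+3k}}{(q^2;q^2)_i(q^2;q^2)_h(q^6;q^6)_j(q^6;q^6)_k}
=\frac{(x^3q^{a+b};q^2)_\infty}{(xq^a,x^2q^b;q^2)_\infty(x^3q^c,x^3q^d;q^6)_\infty}.
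\]
For $(a,b,c,d)=(0,2,2,4)$, $(1,0,1,5)$ and $(2,0,2,4)$, the right side reduces to the three products in \eqref{B3}.
\end{proof}

\section{Proofs of the multisum identities}\label{sec-multi}

\begin{proof}[Proof of Theorem \ref{thm-pos}]
For $0\leq r\leq2n$ put $p_r=\ell+1-3r/2$, and define $m_r$ as follows.
\begin{itemize}
\item If $m<n$, let $m_r=m-r/2$ for $r\leq2m$. For $r>2m$, let $m_r=\frac12$ if $r\in I$, and $m_r=0$ otherwise.
\item If $n\leq m\leq n+\varepsilon$, let $m_r=m-r/2$ for all $r$.
\item If $m>n+\varepsilon$, let $m_r=m-r/2$ for $r\leq\ell-m$, and $m_r=p_r-1$ for $r\geq\ell-m$. The two rules agree at $r=\ell-m$.
\end{itemize}
In every case $(p_0,m_0)=(\ell+1,m)$ and $(p_{2n},m_{2n})=(\varepsilon+1,t)$.

Let $1\leq r\leq2n$. One step of Lemma \ref{lem-steps} leads from $(p_r,m_r)$ to $(p_{r-1},m_{r-1})$.
\begin{itemize}
\item If $r\notin I$, then $m_{r-1}=m_r+\frac12$, and we use \eqref{step0}.
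\item If $r\in I$ and $m>n+\varepsilon$, then $m_r=p_r-1$ and $m_{r-1}=p_r+\frac12$, and we use \eqref{step1}.
\item If $r\in I$ and $m<n$, that is, if $r-1\in J$, then $m_r=\frac12$ and $m_{r-1}=0$, and we use \eqref{step2}.
\end{itemize}
Composing these $2n$ steps and applying Lemma \ref{lem-seed}, we obtain the following finite identity for every $M_0\geq0$:
\begin{equation}\label{finite}
\beta_{M_0}(\ell+1,m)=
\sum_{\substack{M_0\geq M_1\geq\cdots\geq M_{2n}\geq0\\ M_r\equiv M_{r+1}\ (\mathrm{mod}\ 2)\ \text{for}\ r\notin J}}
\frac{q^{\frac12\sum_{r=1}^{2n}M_r^2+\sum_{r\in I}M_r}}{\prod_{r=0}^{2n-1}(q^2;q^2)_{\lfloor (M_r-M_{r+1})/2\rfloor}}\,S_{M_{2n}}^{(\varepsilon,t)} .
\end{equation}
Here the sum is over $M_1,\dots,M_{2n}$, and the congruences include the one for $r=0$.

Add the cases $M_0=M$ and $M_0=M+1$ of \eqref{finite}. Fix a tuple $(M_1,\dots,M_{2n})$ occurring in \eqref{eq-pos}. For large $M$ it occurs in exactly one of the two sums if $0\notin J$, and in both if $0\in J$. Moreover, $0\in J$ exactly when $m=0$. All terms are positive, and the factor of the denominator with $r=0$ decreases to $(q^2;q^2)_\infty$. Let $W$ denote the right side of \eqref{eq-pos}. Monotone convergence and \eqref{limit} give
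\[
\frac{\QQ(q^m;q^{2\ell+2})}{(q^2;q^2)_\infty^2}=\frac{1+\delta_{m,0}}{(q^2;q^2)_\infty}\,W .
\]
By \eqref{char}, this is \eqref{eq-pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-AG}]
The series \eqref{eq-AG} converges absolutely, because every summation variable is at most $M_1$ and the exponent is at least $M_1^2/2$. Fix $M_1,\dots,M_{2n}$. For each even $r$, sum over $u_r+v_r=M_r-M_{r+1}$ using \eqref{Gauss}, with $\delta=1$ if $r\in J$ and $\delta=0$ otherwise. Since $J$ contains only even numbers, the result is the sum in \eqref{eq-pos}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Wang}]
In Theorem \ref{thm-pos} take $\varepsilon=2$ and $m=n+1$ or $m=n$. Then $I=J=\emptyset$, and $t=1$ or $t=0$. Put $a_r=(M_r-M_{r+1})/2$ for $r<2n$, and $a_{2n}=h$. Then $M_r=d+2L_r$, so $\frac12\sum_{r=1}^{2n}M_r^2+2ih=Q_n$ and $\lambda_t=R$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm-pos} applies without change when $n\in\frac12\Z_{>0}$, $m\in n+\Z$ and $0<m\leq\ell=3n+\varepsilon$. It shows that the sum in \eqref{eq-pos} equals $\QQ(q^m;q^{P})/(q^2;q^2)_\infty$, where $P=2\ell+2$. For $\varepsilon=0,1$ and $s=P/2-m$, this product is the combination
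\[
\chi^{3,P}_{1,s}(q^2)+q^m\chi^{3,P}_{2,s}(q^2)
\]
of normalized Virasoro characters \cite[Section 1.2]{FFW}. Hence \eqref{eq-pos} extends the identities of Bytsko and Feigin--Foda--Welsh from $s\leq\lfloor P/3\rfloor+1$ to all $s<P/2$, for every $P\geq5$ prime to $3$.
\end{remark}

\section{Proof of the partition identity}\label{sec-part}

\begin{proof}[Proof of Theorem \ref{thm-part}]
For $2-\ell\leq m\leq\ell$, let $F_N(m)$ be the sum of $q^{\mu_1+\cdots+\mu_N}$ over the sequences of length $N$ that satisfy \eqref{jagged} and have all entries congruent to $m$ modulo $2$. The entries are bounded below, so this sum converges. Also $F_0(m)=1$. We claim that for $N\geq1$,
\begin{align}
F_N(m)&=q^NF_N(m+1)+q^{m+N-1}F_{N-1}(1-m)\qquad(2-\ell\leq m\leq\ell-1),\label{F1}\\
F_N(\ell)&=q^NF_N(\ell-1).\label{F2}
\end{align}

Let $m\leq\ell-1$. Subtracting $1$ from every entry maps the sequences with $\mu_1\geq m+2$ bijectively to those counted by $F_N(m+1)$. Suppose instead that $\mu_1=m$. The condition $\mu_2\geq m-2\ell+4$ follows from $\mu_2\geq2-m$. So the boundary conditions on $(\mu_2,\dots,\mu_N)$ are just $\mu_2\geq2-m$ and $\mu_3\geq m+2$. Deleting $\mu_1$ and subtracting $1$ from the other entries gives the sequences counted by $F_{N-1}(1-m)$. This proves \eqref{F1}.

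For $m=\ell$, the conditions force $\mu_2\geq4-\ell$. Subtracting $1$ from every entry then proves \eqref{F2}.

These recurrences determine all $F_N(m)$ by induction on $N$. Indeed, \eqref{F2} and the case $m=\ell-1$ of \eqref{F1} determine $(1-q^{2N})F_N(\ell-1)$, and the other values follow in turn. By Lemma \ref{lem-rec} with $p=\ell-\frac12$, the quantities $q^{N^2/2}\beta_N(\ell-\frac12,m-\frac12)$ satisfy the same recurrences and initial values. They therefore equal $F_N(m)$, and \eqref{step0} becomes
\[
\beta_M(\ell+1,m)=\sum_{\substack{0\leq N\leq M\\N\equiv M\ (\mathrm{mod}\ 2)}}\frac{F_N(m)}{(q^2;q^2)_{(M-N)/2}} .
\]
Add two consecutive cases and let $M\to\infty$. By \eqref{limit} and monotone convergence,
\[
\sum_{N\geq0}F_N(m)=\frac{\QQ(q^m;q^{2\ell+2})}{(q^2;q^2)_\infty}.
\]
For $m\geq1$ this is the character \eqref{char}.
\end{proof}

\section{Sign-free series for smaller weights}\label{sec-limit}

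\begin{proof}[Proof of Theorem \ref{thm-limit}]
(1) The coefficients $c_0,\dots,c_{14}$ of the product in \eqref{eq-nogo} are
\[
1,\ 1,\ 1,\ 1,\ 2,\ 2,\ 3,\ 3,\ 5,\ 5,\ 7,\ 7,\ 10,\ 11,\ 14 .
\]
Suppose that $R$ exists, and write
\[
Q+R=\sum_aw_aj_a+\sum_aK_{aa}\binom{j_a}2+\sum_{a<b}K_{ab}j_aj_b,\qquad
(K_{ab})_{a,b=0}^3=\begin{pmatrix}4&2&4&6\\2&4&4&4\\4&4&8&8\\6&4&8&12\end{pmatrix}.
\]
We name each summand by its index vector, and write $\e_0,\dots,\e_3$ for the unit vectors. The summand $\e_a$ is $q^{w_a}/(1-q^2)$. The summand $\e_a+\e_b$ starts in degree $w_a+w_b+K_{ab}$, also when $a=b$. Within one summand all exponents have the same parity.

All coefficients are nonnegative, so the $w_a$ are positive integers. Since $c_1=1$, exactly one of them equals $1$. Consequently, summands with $\sum j_a\geq2$ start in degree at least $5$, and those with $\sum j_a\geq3$ start in degree at least $12$. The values $c_2,c_3,c_4$ now show that the four indices can be named $a,b,c,d$ so that
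\[
w_a=1,\qquad w_b=2,\qquad w_c=4,\qquad w_d\geq5 .
\]

Assume that $\{a,b\}\neq\{0,1\}$. Then $K_{ab}\geq4$, so $c_5=2$ forces $w_d=5$. Next, $c_6=3$ forces $K_{aa}=4$, so $a\in\{0,1\}$ and $b\in\{2,3\}$. Only $\e_b$, $\e_c$, $2\e_a$ and $\e_a+\e_d$ can then contribute to $q^8$, and each contributes at most $1$. This contradicts $c_8=5$.

Hence $\{a,b\}=\{0,1\}$. The summands $\e_a,\e_b,\e_c,\e_a+\e_b,2\e_a,2\e_b$ account for $c_5,c_6,c_7$ and for $4$ of the $5$ units of $c_8$. Therefore $w_d=8$. Four candidates remain. For each one, the table gives a degree $k$, all summands contributing to $q^k$, and their contributions.
\[
\begin{array}{c|c|l|l|c}
(w_0,w_1,w_2,w_3)&k&\text{summands}&\text{coefficient}&c_k\\ \hline
(1,2,4,8)&13&\e_0,\ \e_0+\e_1,\ \e_0+\e_2,\ \e_0+2\e_1&1+5+3+1&11\\
(1,2,8,4)&9&\e_0,\ \e_0+\e_1&1+3&5\\
(2,1,4,8)&14&\e_0,\ \e_2,\ \e_3,\ 2\e_1,\ 2\e_0,&1+1+1+3+2&14\\
&&\quad \e_0+\e_2,\ \e_0+2\e_1&\quad{}+3+2&\\
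(2,1,8,4)&10&\e_0,\ \e_2,\ \e_3,\ 2\e_1,\ 2\e_0&1+1+1+2+1&7
\end{array}
\]
In each case the coefficient is $c_k-1$, so no such $R$ exists.

(2) By Lemma \ref{lem-seed}, $B(x;1,0)=1/(x;q^2)_\infty$. Lemma \ref{lem-rec} with $(p,m)=(1,-1)$ gives
\[
B(x;1,-1)=\Bigl(1+\frac xq\Bigr)B(xq;1,0)=\frac{(-x/q;q^2)_\infty}{(x^2q^2;q^4)_\infty}
=\sum_{i,j\geq0}\frac{q^{i^2-2i+2j}x^{i+2j}}{(q^2;q^2)_i(q^4;q^4)_j}.
\]
Applying \eqref{step0} $2n$ times leads from $(1,-1)$ to $(3n+1,n-1)$. Passing to the limit as in the proof of Theorem \ref{thm-pos} gives \eqref{eq-extra}.
\end{proof}

\end{document}
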